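\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dashint}{\mathop{\,\rlap{--}\!\!\int}\nolimits}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\begin{document}

\title[Weak solutions by a direct parametrix]
{On a direct proof of the weak solvability of It\^o's equations
with VMO diffusion and Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

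\keywords{Weak solutions, Morrey drift, VMO coefficients, parametrix}
\subjclass{60H10, 60J60}

\begin{abstract}
We give a simpler proof of N.V. Krylov's theorem on the existence and
conditional uniqueness of weak solutions of time inhomogeneous It\^o
equations with almost VMO diffusion and Morrey drift. The backward
equation is solved by a parametrix built on the Calder\'on--Zygmund cubes
of its right-hand side. One lemma then controls both the oscillation of the
diffusion and the singular drift. No earlier result about VMO coefficients
or singular drifts is used.
\end{abstract}

\maketitle

\mysection{Introduction}

The aim of this paper is to give a simpler proof of the main results of
N.V.~Krylov's article \cite{Kr_25}, namely its Theorem 3.9 (existence) and
Theorem 4.4 (conditional weak uniqueness).

We work in $\bR^{d}$ with $d\geq2$. For $\delta\in(0,1]$ the symbol
$\bS_{\delta}$ stands for the symmetric $d\times d$ matrices with spectrum
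in $[\delta,\delta^{-1}]$. Given Borel functions
$\sigma:\bR^{d+1}\to\bS_{\delta}$ and $b:\bR^{d+1}\to\bR^{d}$, consider the
equation
\begin{equation}\label{sde}
x_{s}=x+\int_{0}^{s}\sigma(t+r,x_{r})\,dw_{r}+\int_{0}^{s}b(t+r,x_{r})\,dr.
\end{equation}
Solutions are understood in the weak sense: the probability space, the
filtration $\cF_{s}$, and the $d$-dimensional Wiener process $w_{s}$ are
part of the solution. Our assumptions are translation invariant, so we take
$(t,x)=(0,0)$ unless another starting point is named.

Stroock and Varadhan \cite{SV_79} proved existence and uniqueness in law
for $\sigma$ continuous in $x$ and bounded $b$. For constant $\sigma$,
critical drifts were treated by R\"ockner and Zhao \cite{RZ_23} and Morrey
drifts by Kinzebulatov \cite{Ki_25}. In \cite{Kr_25} both coefficients are
irregular: $\sigma$ is almost VMO in $x$ and measurable in $t$, while $|b|$
may be, for example, $c/|x|$ with a small $c$.

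The proof in \cite{Kr_25} rests on four substantial results. Two of them,
the mixed-norm estimate of Dong and Kim \cite{DK_18} for VMO coefficients
and the Chiarenza--Frasca inequality \cite{CF_90}, give the solvability of
the backward equation. The theory of It\^o processes with moderated drift
\cite{Kr_mod}, which is based on Aleksandrov estimates, gives tightness.
A mixed-norm embedding theorem for gradients gives It\^o's formula. The
later treatments of nonconstant $\sigma$ in \cite{Kr_again} and in
Chapter 5 of \cite{Kr_book} deal with Morrey conditions in $(t,x)$ and go
through a solvability theory in Morrey--Sobolev spaces.

We need none of these results. Our idea is to let the right-hand side $f$
of the backward equation decide where the coefficients are frozen. We split
$f$ into bounded pieces of mean zero living on its Calder\'on--Zygmund
cubes. For each piece we freeze the diffusion near its cube, drop the drift,
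and write down the Gaussian solution. Both errors are small by H\"older's
inequality, and the maximal theorem adds them up over the cubes. A geometric
series then gives an exact solution. The probabilistic part also becomes
short. Tightness follows from one exit-time estimate, It\^o's formula from
squaring the test function, and uniqueness needs no truncation of the drift.

The devices themselves are old. Freezing coefficients in a parametrix is
E.E.~Levi's method. Lemma \ref{lem-dec} is the standard stopping-time
decomposition into atoms (cf.\ \cite{Co_74}), and summing over stopping
cubes against a maximal function is the usual step in sparse domination
(cf.\ \cite{Le_13}). The closest earlier argument is the sharp function
method of \cite{Kr_07} and \cite{DK_18}. Ours is roughly dual to it, but it
produces a solution rather than an a priori estimate and handles the drift
at the same time. Corollary \ref{cor-CF}, which we get as a by-product, is
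known and follows from \cite{CF_90}. The passage from the backward equation
to the process follows the scheme of \cite{SV_79} and \cite{Kr_25}, and
removing part of the drift by Girsanov's theorem is taken from \cite{Kr_25}.

Section \ref{sec-set} contains the assumptions and the classical facts that
we quote. Existence is proved in Section \ref{sec-ex} and uniqueness in
Section \ref{sec-un}. The further results of \cite{Kr_25}, on the strong
Markov property and on strong solutions, are not discussed.

Finally, some notation. By $Du=(D_{i}u)$ and $D^{2}u=(D_{ij}u)$ we denote
derivatives in $x$, and repeated indices are summed. We set
$\bR^{d}_{S,T}=(S,T)\times\bR^{d}$, $\bR^{d}_{T}=\bR^{d}_{0,T}$, and
$$
\|f\|_{L_{p,q}}=\Big(\int_{\bR}\Big(\int_{\bR^{d}}|f(t,x)|^{p}\,dx
\Big)^{q/p}dt\Big)^{1/q}.
$$
A function given on a strip is extended by zero when this norm is taken.
The space $W^{1,2}_{p,q}$ consists of the $u$ with
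$u,Du,D^{2}u,\partial_{t}u\in L_{p,q}$. The family $\bC_{\rho}$ consists of
the cylinders $[t,t+\rho^{2})\times B$, where $B$ is a ball of radius
$\rho$. The sign $\dashint$ denotes an average, and $p'=p/(p-1)$.

\mysection{Setting and assumptions}\label{sec-set}

Put $a=\sigma^{2}$, so that $a$ is $\bS_{\delta^{2}}$-valued. Fix
$r_{a},r_{b}\in(0,\infty)$ and $p_{b}\in(d/2,d]$, and let
$r_{0}=r_{a}\wedge r_{b}$. The following is Assumption 2.1 of \cite{Kr_25}.

\begin{assumption}\label{ass}
(i) For $C\in\bC_{\rho}$ let $a_{C}(t)$, $t\in\bR$, be the average of
$a(t,\cdot)$ over the base of $C$. If $\rho\leq r_{a}$, then
$$
\dashint_{C}|a(t,x)-a_{C}(t)|\,dxdt\leq\theta .
$$

(ii) We have $b=b_{M}+b_{B}$ with Borel $b_{M},b_{B}$. For all $t$ and all
balls $B$ of radius $\rho\leq r_{b}$,
\begin{equation}\label{morrey}
\Big(\dashint_{B}|b_{M}(t,x)|^{p_{b}}\,dx\Big)^{1/p_{b}}
\leq\hat b_{M}\rho^{-1}.
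\end{equation}
The function $\tilde b_{B}(t)=\esssup_{x}|b_{B}(t,x)|$ belongs to
$L_{2}(\bR)$.
\end{assumption}

Fix any $p,q$ such that
$$
1<p<p_{b},\qquad 1<q<\infty,\qquad \nu:=1-\frac{d}{2p}-\frac1q>0,
$$
and abbreviate $\|\cdot\|=\|\cdot\|_{L_{p,q}}$. Unless stated otherwise,
the constants $N$ depend only on $d,\delta,p_{b},p,q$. Set
$\beta_{b}(t)=\sup_{s}\int_{s}^{s+t}\tilde b_{B}^{2}(r)\,dr$ and
$$
\cL_{M}=\partial_{t}+\tfrac12a^{ij}D_{ij}+b_{M}^{i}D_{i},\qquad
\cL=\cL_{M}+b^{i}_{B}D_{i}.
$$

Besides basic stochastic calculus, we use four classical facts.

\smallskip
(A) The uncentered Hardy--Littlewood maximal operators $M_{t}$ and $M_{x}$,
acting in $t$ and in $x$, are bounded in $L_{p_{1},q_{1}}$ for all
$p_{1},q_{1}\in(1,\infty)$. For $M_{t}$ this is the Fefferman--Stein
maximal theorem (\cite{FS_71}, \cite{Ba_75}).

\smallskip
(B) Let $A=A(t)$ be Borel and $\bS_{\delta^{2}}$-valued. For $t<s$ let
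$\Gamma(t,s,\cdot)$ be the centered Gaussian density with covariance
$\int_{t}^{s}A\,dr$, and let $\Gamma=0$ for $t\geq s$. Put
$\Pi=[0,1)\times\bR^{d}$ and
$$
R_{A}h(t,x)=\int_{\Pi}\Gamma(t,s,x-y)h(s,y)\,dyds .
$$
If $h$ is bounded with bounded support and $\mu\in(1,\infty)$, then
$u=R_{A}h$ belongs to $W^{1,2}_{\mu,\mu}(\Pi)$, vanishes at $t=1$, and
$$
\partial_{t}u+\tfrac12A^{ij}D_{ij}u=-h,\qquad
\|D^{2}u\|_{L_{\mu}(\Pi)}\leq N(d,\delta,\mu)\|h\|_{L_{\mu}(\Pi)}.
$$
See the Appendix of \cite{SV_79}, or \cite{KP_17}, where this is deduced
from the case of the heat equation. We write $R$ for $R_{A}$ when $A$ is
the unit matrix.

\smallskip
(C) If $\sigma$ and $b$ are bounded together with all their derivatives,
then the solutions of \eqref{sde} form a strong Markov family. For
$s\leq T$ the density of $x_{s}$ is at most $s^{-d/2}$ times a constant
depending on $T$ and on the coefficients (\cite{Fr_75}, Chapters 5 and 6).

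\smallskip
(D) Let $x^{n}_{\cdot}$ be continuous processes starting at zero. Suppose
that $x^{n}_{\tau_{n}+h_{n}}-x^{n}_{\tau_{n}}\to0$ in probability whenever
$\tau_{n}$ are uniformly bounded stopping times and $h_{n}\downarrow0$.
Then the laws of $x^{n}_{\cdot}$ are tight in $C([0,\infty),\bR^{d})$
(Aldous \cite{Al_78}).

\smallskip
The heat kernel at time $s$ has $L_{p'}$-norm $Ns^{-d/(2p)}$, and this
function is in $L_{q'}(0,1)$ because $\nu>0$. By H\"older's inequality,
$W^{1,2}_{p,q}$ on a strip is therefore embedded in the bounded continuous
functions on the closed strip. We always take the continuous version.

A solution is said to {\em obey It\^o's formula on\/} $[0,T]$ if, for every
$v\in W^{1,2}_{p,q}(\bR^{d}_{T})$, almost surely for all $t\leq T$,
\begin{equation}\label{ito}
v(t,x_{t})=v(0,0)+\int_{0}^{t}\cL v(s,x_{s})\,ds
+\int_{0}^{t}(\sigma^{ij}D_{i}v)(s,x_{s})\,dw^{j}_{s},
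\end{equation}
the last term being a local martingale. As always, the formula must hold
for any Borel versions of the derivatives. Changing $\partial_{t}v$ on a
null set shows that $(s,x_{s})$ then spends no time in any Lebesgue null
set.

\mysection{Existence of solutions}\label{sec-ex}

\begin{theorem}\label{thm-main}
There are $\theta,\hat b\in(0,1]$, depending only on $d,\delta,p_{b},p,q$,
with the following property. If Assumption \ref{ass} holds with this
$\theta$ and with $\hat b_{M}\leq\hat b$, then

(i) equation \eqref{sde} has a solution on $[0,\infty)$;

(ii) for this solution, if $\rho\leq r_{b}$, $C\in\bC_{\rho}$, and
$\tau_{C}$ is the first exit time of $(s,x_{s})$ from $C$, then
$$
E\int_{0}^{\tau_{C}}|b(s,x_{s})|\,ds\leq\rho\Big[N\hat b_{M}
(1+\rho^{2}/r_{0}^{2})\,e^{\beta_{b}(\rho^{2})/\delta^{2}}
+\beta_{b}^{1/2}(\rho^{2})\Big];
$$

(iii) for all $T\in(0,\infty)$, integers $m\geq1$, and Borel $f\geq0$,
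$$
E\Big(\int_{0}^{T}f(s,x_{s})\,ds\Big)^{m}\leq
m!\,\big[N(1+T/r_{0}^{2})T^{\nu}\|f\|\big]^{m}
\exp\Big(\delta^{-2}\int_{0}^{T}\tilde b_{B}^{2}(s)\,ds\Big);
$$

(iv) the solution obeys It\^o's formula on every $[0,T]$, and the last term
in \eqref{ito} is a square-integrable martingale.
\end{theorem}

Remark \ref{rem-comp} matches these constants with those of \cite{Kr_25}.
The proof comes after we have solved the equation $\cL_{M}u=-f$, first in
the strip $\Pi$.

A {\em cube\/} of side $\rho=2^{-n}$, $n\geq0$, is a translate of
$[0,\rho^{2})\times[0,\rho)^{d}$ by a vector of
$\rho^{2}\bZ\times\rho\bZ^{d}$ that lies in $\Pi$. A {\em step function\/}
is a finite linear combination of indicators of cubes. An {\em atom\/} on a
cube $Q$ is a Borel function $h$ such that $|h|\leq I_{Q}$ and, if the side
of $Q$ is less than 1, $\int h\,dxdt=0$.

\begin{lemma}\label{lem-dec}
Every step function $f$ is a finite sum $\sum_{Q}\lambda_{Q}h_{Q}$, where
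$h_{Q}$ is an atom on $Q$, $\lambda_{Q}>0$, and
$\sum_{Q}\lambda_{Q}I_{Q}\leq N(d)M_{t}M_{x}f$.
\end{lemma}

Proof. Let $m_{Q}$ be the average of $|f|$ over $Q$. Select the unit cubes
with $m_{Q}>0$. Whenever $Q$ is selected, select also its
{\em successors\/}, the maximal cubes $Q'\subset Q$ with $m_{Q'}>2m_{Q}$.
Since $f$ is a step function, finitely many cubes are selected, and
$|f|\leq2m_{Q}$ on $Q$ outside its successors. By maximality,
$m_{Q'}\leq2^{d+3}m_{Q}$.

Let $c_{Q}=0$ for unit cubes and $c_{Q}=\dashint_{Q}f$ for the others.
Put $\lambda_{Q}=2^{d+4}m_{Q}$ and
$$
\lambda_{Q}h_{Q}=(f-c_{Q})I_{Q}-\sum_{Q'}(f-c_{Q'})I_{Q'},
$$
where $Q'$ runs over the successors of $Q$. The right-hand side equals
$c_{Q'}-c_{Q}$ on $Q'$ and $f-c_{Q}$ on the rest of $Q$, so $h_{Q}$ is an
atom. The sum over all selected $Q$ telescopes to $f$. Along the chain of
selected cubes containing a given point, $m_{Q}$ at least doubles at each
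step. Hence $\sum\lambda_{Q}I_{Q}$ is at most twice its largest term, which
is at most $N(d)M_{t}M_{x}f$. \qed

\medskip
Fix $\kappa=\kappa(p_{b},q)$ with $1<\kappa<p_{b}'\wedge q'$, define $\mu$
by $1/\kappa+2/\mu=1$, and set
$$
\cM g=\Big(M_{t}\big[(M_{x}|g|^{p_{b}'})^{\kappa/p_{b}'}\big]\Big)^{1/\kappa}.
$$
Since $\kappa<p_{b}'<p'$ and $\kappa<q'$, fact (A) shows that $\cM$ is
bounded in $L_{p',q'}$. The next lemma is the heart of the paper.

\begin{lemma}\label{lem-atom}
Suppose $r_{b}\geq1$. Let $h$ be an atom on $Q$, let $A$ be as in (B), and
put $u=R_{A}h$. Then for all Borel $g\geq0$,
\begin{equation}\label{at1}
\int_{\Pi}g|D^{2}u|\leq N\int_{Q}\cM g,\qquad
\int_{\Pi}g|b_{M}|\,|Du|\leq N\hat b_{M}\int_{Q}\cM g .
\end{equation}
If also $r_{a}\geq2^{J}d$ for an integer $J\geq1$, then one can choose
$A=A_{Q}$, independently of $g$, so that
\begin{equation}\label{at2}
\int_{\Pi}g|a-A|\,|D^{2}u|\leq N\varepsilon\int_{Q}\cM g,\qquad
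\varepsilon:=2^{-J}+(2^{J(d+2)}\theta)^{1/\mu}.
\end{equation}
\end{lemma}

Proof. Let $\rho$ be the side of $Q$ and $\rho_{j}=2^{j}d\rho$, $j\geq0$.
Let $C^{j}\in\bC_{\rho_{j}}$ have the same center as $Q$, so that
$Q\subset C^{0}$. Split $\Pi$ into $G_{0}=C^{0}\cap\Pi$ and
$G_{j}=(C^{j}\setminus C^{j-1})\cap\Pi$, $j\geq1$. We claim that
\begin{equation}\label{decay}
\Big(\frac{1}{|C^{j}|}\int_{G_{j}}|D^{2}u|^{\mu}\Big)^{1/\mu}
+\frac{1}{\rho_{j}\wedge1}\sup_{G_{j}}|Du|\leq N2^{-j(d+3)}.
\end{equation}

For $k\leq4$, $0<s-t\leq1$, and $\ell=(s-t)^{1/2}+|x|$ we have
\begin{equation}\label{gauss}
|D^{k}\Gamma(t,s,x)|\leq N(s-t)^{-(d+k)/2}e^{-|x|^{2}/(N(s-t))}
\leq N\ell^{-d-k}(1+\ell)^{-2}.
\end{equation}
The first bound gives $\int|D\Gamma(t,s,x)|\,dx\leq N(s-t)^{-1/2}$, whence
$|Du|\leq N\rho$. Together with (B), this proves \eqref{decay} for $j=0$.

Now let $j\geq1$, $(t,x)\in G_{j}$, and $k=1$ or $2$. For $(s,y)\in Q$ we
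have $|s-t|^{1/2}+|x-y|\geq\rho_{j}/4$. By \eqref{gauss} and the identity
$\partial_{s}\Gamma=\frac12A^{il}(s)D_{il}\Gamma$, the function
$H(s,y)=D^{k}\Gamma(t,s,x-y)$ is Lipschitz on $Q$, and there
$$
|H|+\rho_{j}|D_{y}H|+\rho_{j}^{2}|\partial_{s}H|
\leq N\rho_{j}^{-d-k}(1+\rho_{j})^{-2}.
$$
We have $D^{k}u(t,x)=\int_{Q}Hh$. If $\rho=1$, we bound this by
$|Q|\sup_{Q}|H|$. If $\rho<1$, then $h$ has mean zero, and we bound it by
$|Q|$ times the oscillation of $H$ on $Q$. In both cases
$$
|D^{k}u(t,x)|\leq N\rho^{d+3}\rho_{j}^{-d-k-1}(1+\rho_{j})^{-1}
\leq N2^{-j(d+3)}\rho_{j}^{2-k}(1+\rho_{j})^{-1},
$$
and \eqref{decay} follows.

Take any $z\in Q$ and note that $|C^{j}|=N2^{j(d+2)}|Q|$. The average of
$g^{\kappa}$ over $C^{j}$ is at most $(\cM g(z))^{\kappa}$. So for Borel
$\phi\geq0$, H\"older's inequality with exponents $\kappa,\mu,\mu$ and
\eqref{decay} give
\begin{equation}\label{hol1}
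\int_{G_{j}}g\phi|D^{2}u|\leq N2^{-j}|Q|\,\cM g(z)
\Big(\dashint_{C^{j}}\phi^{\mu}\Big)^{1/\mu}.
\end{equation}
On a ball of radius $\rho_{j}$ the left-hand side of \eqref{morrey} is at
most $N\hat b_{M}/(\rho_{j}\wedge1)$; if $\rho_{j}>1$, cover the ball by
unit balls. So H\"older's inequality in $x$ with exponents $p_{b}',p_{b}$
and \eqref{decay} give
\begin{equation}\label{hol2}
\int_{G_{j}}g|b_{M}|\,|Du|\leq N2^{-j}|Q|(\rho_{j}\wedge1)
\dashint_{C^{j}}g|b_{M}|\leq N2^{-j}|Q|\,\cM g(z)\,\hat b_{M}.
\end{equation}
Summing \eqref{hol1} with $\phi=1$ and \eqref{hol2} over $j$, and averaging
over $z\in Q$, we get \eqref{at1}.

For \eqref{at2}, take $A=a_{C^{J}}$ and $\phi=|a-A|$, which is bounded by
$N$. Since $\rho_{J}\leq r_{a}$, for $j\leq J$ we have
$$
\dashint_{C^{j}}\phi^{\mu}\leq N2^{J(d+2)}\dashint_{C^{J}}\phi
\leq N2^{J(d+2)}\theta .
$$
For $j>J$ we use only $\phi\leq N$. Summing \eqref{hol1} over $j$ gives
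\eqref{at2}. \qed

\medskip
Now let $f=\sum\lambda_{Q}h_{Q}$ be as in Lemma \ref{lem-dec}, and put
$$
u=\sum_{Q}\lambda_{Q}u_{Q},\qquad u_{Q}=R_{A_{Q}}h_{Q}.
$$
By Lemma \ref{lem-dec} and (A),
$$
\sum_{Q}\lambda_{Q}\int_{Q}\cM g\leq N\int(M_{t}M_{x}f)\,\cM g
\leq N\|f\|\,\|g\|_{L_{p',q'}}.
$$
If $r_{b}\geq1$, then by duality \eqref{at1} yields, for any choice of the
$A_{Q}$,
\begin{equation}\label{sum1}
\|D^{2}u\|\leq N\|f\|,\qquad
\big\|\,|b_{M}|\,|Du|\,\big\|\leq N\hat b_{M}\|f\|.
\end{equation}
Furthermore,
$$
\cL_{M}u+f=\sum_{Q}\lambda_{Q}\big[\tfrac12(a-A_{Q})^{ij}D_{ij}u_{Q}
+b_{M}^{i}D_{i}u_{Q}\big].
$$
So if also $r_{a}\geq2^{J}d$ and the $A_{Q}$ are those of \eqref{at2}, then
\begin{equation}\label{sum2}
\|\cL_{M}u+f\|\leq N_{0}(\varepsilon+\hat b_{M})\|f\|,
\end{equation}
where $N_{0}=N_{0}(d,\delta,p_{b},p,q)$ does not depend on $J$.

We choose first $J$, and then $\theta,\hat b\in(0,1]$, so that
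$N_{0}(\varepsilon+\hat b)\leq1/5$. These are the constants of Theorem
\ref{thm-main}. {\em From now on Assumption \ref{ass} is in force with this
$\theta$ and with $\hat b_{M}\leq\hat b$.} Put
$T_{0}=(2^{J}d)^{-2}r_{0}^{2}$.

\begin{theorem}\label{thm-pde}
Let $0<T-S\leq T_{0}$ and $f\in L_{p,q}(\bR^{d}_{S,T})$. Then there is
$u\in W^{1,2}_{p,q}(\bR^{d}_{S,T})$ such that
$$
\cL_{M}u=-f\ \ \text{(a.e.)},\qquad u(T,\cdot)=0,\qquad
\sup|u|\leq N(T-S)^{\nu}\|f\|.
$$
\end{theorem}

Proof. Parabolic scaling preserves $\theta$ and $\hat b_{M}$ and accounts
for the factor $(T-S)^{\nu}$. It reduces the theorem to the strip $\Pi$
with $r_{a},r_{b}\geq2^{J}d$.

For a step function $f$, the function $u$ constructed above vanishes at
$t=1$ and satisfies $\|\cL_{M}u+f\|\leq\|f\|/5$. Estimates \eqref{sum1} and
\eqref{sum2} bound $D^{2}u$ and $\partial_{t}u$. Integration in $t$ then
bounds $u$, and interpolation bounds $Du$. Thus
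$\|u\|_{W^{1,2}_{p,q}(\Pi)}\leq N\|f\|$.

For general $f$, put $f_{0}=f$. Given $f_{k}$, take a step function within
$\|f_{k}\|/4$ of it, let $u_{k}$ be the function constructed from that step
function, and put $f_{k+1}=f_{k}+\cL_{M}u_{k}$. Then
$$
\|f_{k+1}\|\leq\big(\tfrac14+\tfrac15\cdot\tfrac54\big)\|f_{k}\|
=\tfrac12\|f_{k}\|,\qquad
\|u_{k}\|_{W^{1,2}_{p,q}(\Pi)}\leq N2^{-k}\|f\|.
$$
The series $u=\sum u_{k}$ converges in $W^{1,2}_{p,q}(\Pi)$ and uniformly,
and $\sup|u|\leq N\|f\|$. The differentiated series converge almost
everywhere, so $\cL_{M}u=\lim(f_{k}-f)=-f$. \qed

\begin{corollary}\label{cor-CF}
For $T<\infty$ and $v\in C_{0}^{\infty}(\bR^{d+1})$ we have
$$
\|\cL_{M}v\|_{L_{p,q}(\bR^{d}_{T})}\leq N\|v\|_{W^{1,2}_{p,q}(\bR^{d+1})},
$$
where $N$ may also depend on $T$ and $r_{b}$.
\end{corollary}

Proof. Only $b_{M}^{i}D_{i}v$ needs an estimate. By a partition of unity in
$t$ and scaling, we may assume that $r_{b}\geq1$ and that $v$ is supported
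in $\bR^{d}_{1}$. Then $v=Rf$ with $f=-(\partial_{t}+\frac12\Delta)v$. Take
step functions $f_{n}\to f$ uniformly, with supports in a fixed bounded
set. Then $DRf_{n}\to Dv$ pointwise. Apply \eqref{sum1} to $f_{n}$, with
every $A_{Q}$ equal to the unit matrix, and use Fatou's lemma. \qed

\begin{lemma}\label{lem-ito}
Suppose that a solution of \eqref{sde} satisfies, for some finite $T$ and
$\hat N$ and all Borel $f\geq0$,
\begin{equation}\label{adm}
E\int_{0}^{T}f(s,x_{s})\,ds\leq\hat N\|f\|.
\end{equation}
Then it obeys It\^o's formula on $[0,T]$, and the last term in \eqref{ito}
is a square-integrable martingale.
\end{lemma}

Proof. In this proof $N$ is any constant independent of $v$. By
\eqref{adm}, $(s,x_{s})$ spends no time in null sets. In particular,
$|b_{B}(s,x_{s})|\leq\tilde b_{B}(s)$ for almost all $(s,\omega)$.
For $v\in C_{0}^{\infty}(\bR^{d+1})$ put
$$
V=\|v\|_{W^{1,2}_{p,q}(\bR^{d+1})},\quad
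X^{2}=E\int_{0}^{T}|\sigma Dv|^{2}(s,x_{s})\,ds,\quad
Y=E\int_{0}^{T}|\cL v|(s,x_{s})\,ds.
$$
Corollary \ref{cor-CF}, estimate \eqref{adm}, and the Cauchy--Schwarz
inequality for the $b_{B}$ term give $Y\leq N(V+X)$. The classical It\^o
formula for $v^{2}$ gives
$$
X^{2}\leq\sup v^{2}+2Y\sup|v|\leq NV(V+X).
$$
Since $X<\infty$, we conclude that $X+Y\leq NV$.

Now extend a given $v\in W^{1,2}_{p,q}(\bR^{d}_{T})$ to $\bR^{d+1}$ by
reflection and cut-off. Take $v_{n}\in C_{0}^{\infty}$ converging to it in
$W^{1,2}_{p,q}$, with derivatives converging almost everywhere. Then
$v_{n}\to v$ uniformly. By the above bound, $\cL v_{n}(s,x_{s})$ is Cauchy
in $L_{1}(ds\,dP)$ and $\sigma Dv_{n}(s,x_{s})$ is Cauchy in
$L_{2}(ds\,dP)$. Their limits are $\cL v(s,x_{s})$ and
$\sigma Dv(s,x_{s})$, because null sets do not matter. So we can pass to
the limit in \eqref{ito} written for $v_{n}$. \qed

\begin{corollary}\label{cor-rep}
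Let $b_{B}=0$, and let a solution obey It\^o's formula on $[0,T]$. Let
$0\leq S<T\leq S+T_{0}$, let $f\in L_{p,q}$ be bounded, and take $u$ from
Theorem \ref{thm-pde}. Then
$$
u(S,x_{S})=E\Big(\int_{S}^{T}f(s,x_{s})\,ds\,\Big|\,\cF_{S}\Big).
$$
\end{corollary}

Indeed, extend $u$ to an element of $W^{1,2}_{p,q}(\bR^{d}_{T})$. By
\eqref{ito}, the process $u(t,x_{t})+\int_{S}^{t}f(s,x_{s})\,ds$,
$t\in[S,T]$, is a bounded local martingale, hence a martingale.

\medskip
{\bf Proof of Theorem \ref{thm-main}.}
{\em Step 1. Smooth coefficients.} Let $a_{n},b_{n}$ be the standard
mollifications of $a,b_{M}$ in $(t,x)$, and let $\sigma_{n}=\sqrt{a_{n}}$.
These functions are bounded with all their derivatives. By Minkowski's
inequality they satisfy Assumption \ref{ass} with the same constants and
with $b_{B}=0$. Let $P^{n}_{t,x}$ be the corresponding family from (C).

The density of $x_{s}$ has integral 1, so by (C) its $L_{p'}$-norm is
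$O(s^{-d/(2p)})$. Hence \eqref{adm} holds with some $\hat N$ depending on
$n$. Lemma \ref{lem-ito}, Corollary \ref{cor-rep}, and Theorem
\ref{thm-pde} improve this, for $T\leq T_{0}$, to
$$
E^{n}_{t,x}\int_{0}^{T}f(t+s,x_{s})\,ds\leq NT^{\nu}\|f\|,
$$
first for bounded $f\geq0$ and then by monotone convergence for all
$f\geq0$. By the Markov property the same holds for every $T$, with
$NT^{\nu}$ replaced by $K(T):=N(1+T/r_{0}^{2})T^{\nu}$. Following
Khasminskii, write the $m$-th power of the integral as $m!$ times an
integral over $s_{1}<\dots<s_{m}$ and use the Markov property again. This
gives
\begin{equation}\label{mom}
E^{n}_{t,x}\Big(\int_{0}^{T}f(t+s,x_{s})\,ds\Big)^{m}
\leq m!\,K^{m}(T)\|f\|^{m}.
\end{equation}

{\em Step 2. Tightness.} Let $\rho\leq r_{b}$, and let $\tau$ be the first
time at which $|x_{s}-x|=\rho$. By the equation, \eqref{mom}, and
\eqref{morrey},
$$
\rho\,P^{n}_{t,x}(\tau\leq h)\leq E^{n}_{t,x}|x_{\tau\wedge h}-x|
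\leq N\sqrt h+NK(h)h^{1/q}\rho^{d/p-1}.
$$
The right-hand side does not depend on $n,t,x$ and tends to zero with $h$.
By the strong Markov property, (D) applies. So along a subsequence
$P^{n}_{0,0}$ converges weakly to a measure $P'$ on
$C([0,\infty),\bR^{d})$. We use the coordinate process $x_{s}$ and the
usual augmentation of its filtration.

{\em Step 3. The limit solves the equation with drift $b_{M}$.} Estimate
\eqref{mom} passes to $P'$ for continuous $f\geq0$ with compact support,
and then for lower semicontinuous $f\geq0$. It follows for all Borel
$f\geq0$, since these have lower semicontinuous majorants of almost the
same norm.

Let $v\in C_{0}^{\infty}(\bR^{d+1})$ and $t<T$. Let $\Phi$ be a bounded
continuous function of the path on $[0,t]$, and let $\cL_{n}$ be the
operator with coefficients $a_{n},b_{n}$. Then
$$
E^{n}_{0,0}\,\Phi\Big[v(T,x_{T})-v(t,x_{t})
-\int_{t}^{T}\cL_{n}v(s,x_{s})\,ds\Big]=0 .
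$$
Here $\cL_{n}v\to\cL_{M}v$ in $L_{p,q}$. Replace $\cL_{n}v$ and $\cL_{M}v$
by one continuous compactly supported function close to $\cL_{M}v$ in
$L_{p,q}$. By \eqref{mom}, the error is small under $P'$ and, for all large
$n$, under $P^{n}_{0,0}$. So weak convergence gives the same identity for
$P'$ and $\cL_{M}$. That is,
$v(t,x_{t})-\int_{0}^{t}\cL_{M}v(s,x_{s})\,ds$ is a $P'$-martingale.

Since $b_{M}$ is locally in $L_{p,q}$, we have
$\int_{0}^{T}|b_{M}(s,x_{s})|\,ds<\infty$ (a.s.). Take $v$ equal to $x^{i}$
and to $x^{i}x^{j}$ on large cylinders. We find that
$x_{t}-\int_{0}^{t}b_{M}(s,x_{s})\,ds$ is a local martingale with bracket
$\int_{0}^{t}a(s,x_{s})\,ds$. By L\'evy's theorem,
\begin{equation}\label{wprime}
w'_{t}=\int_{0}^{t}\sigma^{-1}(s,x_{s})\big(dx_{s}-b_{M}(s,x_{s})\,ds\big)
\end{equation}
is a Wiener process. Thus $(x,w')$ solves \eqref{sde} with drift $b_{M}$.

{\em Step 4. Adding $b_{B}$.} Put
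\begin{equation}\label{girs}
\gamma_{s}=(\sigma^{-1}b_{B})(s,x_{s}),\qquad
Z_{t}=\exp\Big(\int_{0}^{t}\gamma_{s}\,dw'_{s}
-\frac12\int_{0}^{t}|\gamma_{s}|^{2}\,ds\Big).
\end{equation}
We have $|\gamma_{s}|\leq\delta^{-1}\tilde b_{B}(s)$ almost everywhere. So
$Z$ is a martingale on $[0,\infty]$, and
$E'Z_{T}^{2}\leq\exp(\delta^{-2}\int_{0}^{T}\tilde b_{B}^{2}\,ds)$. Under
$dP=Z_{\infty}dP'$ the process $w_{t}=w'_{t}-\int_{0}^{t}\gamma_{s}\,ds$ is
Wiener, and $(x,w)$ solves \eqref{sde}. This proves (i).

Assertion (iii) follows from the Cauchy--Schwarz inequality, \eqref{mom}
for $P'$ with $2m$ in place of $m$, and $(2m)!\leq4^{m}(m!)^{2}$. Lemma
\ref{lem-ito} then gives (iv). For (ii), note that $\tau_{C}\leq\rho^{2}$
and $\|b_{M}I_{C}\|\leq N\hat b_{M}\rho^{1-2\nu}$. Apply (iii) to
$f=|b_{M}|I_{C}$ with $T=\rho^{2}$, and add
$\int_{0}^{\rho^{2}}\tilde b_{B}\,ds\leq\rho\beta_{b}^{1/2}(\rho^{2})$. \qed

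\begin{remark}\label{rem-comp}
In \cite{Kr_25} assertion (ii) is stated with right-hand side $m_{b}\rho$
for $\rho\leq\rho_{b}$, where $m_{b}=m_{b}(d,\delta)\in(0,1]$ is a
particular constant. We get this for any $m_{b}\in(0,1]$. Take
$\rho_{b}\leq r_{b}\wedge1$ with $\beta_{b}(\rho_{b}^{2})\leq m_{b}^{2}/4$.
Then $\rho^{2}/r_{0}^{2}\leq1+r_{a}^{-2}$, and it suffices that
$\hat b_{M}$ be small in terms of $d,\delta,p_{b},p,q,r_{a},m_{b}$, as is
also required there.

Our (iii) contains (iii) and (iii$'$) of \cite{Kr_25}. In particular, for
$T\leq r_{b}^{2}\wedge1$ the factor $N(1+T/r_{0}^{2})T^{\nu}$ is at most
$N_{1}T^{\nu}$ with $N_{1}$ independent of $r_{b}$. In \cite{Kr_25} this
last point is stated for $T\leq r_{b}^{2}$, but its proof (Remark 3.6
there) uses $T\leq1$. So the harmless normalization $r_{b}\leq1$ is
implicit in that statement.

Some such restriction is necessary. Take $b=0$ and a smooth nondegenerate
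$a(x)$ equal to $\eta\delta^{ij}+(1-\eta)x^{i}x^{j}/|x|^{2}$ for
$|x|\geq1$, where $\eta>0$ is small. Assumption \ref{ass} holds with a
small $r_{a}$ and every $r_{b}$. For $\alpha=1-(d-1)\eta$ we have
$a^{ij}D_{ij}|x|^{\alpha}=0$ when $|x|\geq1$. It\^o's formula and the
Burkholder--Davis--Gundy inequality then show that the expected time spent
in the unit ball up to a large time $T$ is at least $cT^{\alpha/2}$ with
$c>0$. A bound $N_{1}T^{\nu}\|f\|$ for all $T$ would make it
$O(T^{1-d/(2p)})$. This is impossible for small $\eta$, since $p<d$.
\end{remark}

\mysection{Weak uniqueness}\label{sec-un}

We keep the assumptions of Theorem \ref{thm-main}.

\begin{theorem}[Conditional weak uniqueness]\label{thm-un}
Consider the solutions of \eqref{sde} that either satisfy \eqref{adm} for
every $T$, with some $\hat N$ independent of $f$, or obey It\^o's formula
on every $[0,T]$. All of them have the same finite-dimensional
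distributions.
\end{theorem}

Proof. By Lemma \ref{lem-ito} it suffices to treat solutions obeying
It\^o's formula.

Suppose first that $b_{B}=0$. Let $\phi\in C_{0}^{\infty}(\bR^{d})$ and
$0\leq S<T\leq S+T_{0}$. Fix functions $u_{n}$ given by Theorem
\ref{thm-pde} for $f_{n}(t,x)=nI_{(T-1/n,T)}(t)\phi(x)$. By Corollary
\ref{cor-rep} and dominated convergence,
$$
E\big(\phi(x_{T})\mid\cF_{S}\big)=\lim_{n\to\infty}u_{n}(S,x_{S})
=F(x_{S})\quad\text{(a.s.)},
$$
where the Borel function $F=\limsup u_{n}(S,\cdot)$ is the same for all
solutions. By induction on $k$, the law of $(x_{t_{0}},\dots,x_{t_{k}})$ is
determined whenever $t_{0}=0$ and $0<t_{i+1}-t_{i}\leq T_{0}$. Every finite
set of times is contained in a set of this kind.

In the general case, take $\gamma_{s}$ from \eqref{girs}. Since
$(s,x_{s})$ spends no time in null sets,
$\int_{0}^{\infty}|\gamma_{s}|^{2}\,ds$ is bounded by a constant. So there
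is an equivalent probability measure $P'$ under which
$w'_{t}=w_{t}+\int_{0}^{t}\gamma_{s}\,ds$ is Wiener, and
$dP/dP'=Z_{\infty}$. The pair $(x,w')$ solves \eqref{sde} with drift
$b_{M}$. Moving the $b_{B}$ term of \eqref{ito} into the stochastic
integral turns \eqref{ito} into the same formula for $\cL_{M}$ and $w'$.
By the first part, the $P'$-law of $x_{\cdot}$ is the same for all
solutions.

By \eqref{wprime} and \eqref{girs}, $Z_{\infty}$ is obtained from
$x_{\cdot}$ by Lebesgue and stochastic integration. Hence the $P'$-law of
$(x_{\cdot},Z_{\infty})$ is also the same for all solutions, and therefore
so is the $P$-law of $x_{\cdot}$. \qed

\end{document}
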